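\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[top=25mm,bottom=25mm,left=28mm,right=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}

\title{Rainbow even cycles and theta graphs: counting and random hosts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Janzer proved that an $n$-vertex graph which can be properly edge-coloured without a rainbow $C_{2k}$ has $O(n^{1+1/k})$ edges. We strengthen this by showing that there are only $2^{O(n^{1+1/k})}$ such graphs. We also show that, with high probability, the largest such subgraph of $G(n,p)$ has $\Theta(p^{1/k}n^{1+1/k})$ edges whenever $p\geq n^{-\frac{k-1}{2k-1}}(\log n)^{2k}$. Each of these results implies Janzer's theorem, is tight for every $k$, and has a version for all theta graphs.

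For sparser random graphs we prove that the answer is $\Theta(n(n\log n)^{1/(2k-1)})$. Together, the results give the order of magnitude for $p=n^{-a}$ for all $a\in[0,2)$ with one exception. Finally, for odd $k$, we find how the rainbow Tur\'an number of the theta graph $\theta_{k,t}$ depends on $t$.
\end{abstract}

\section{Introduction}

This paper is about finding rainbow cycles in a random sample of the edges of a graph, when the colouring is chosen after the sample has been seen. The next three subsections describe what follows from this.

\subsection{Counting graphs without a rainbow cycle}

For graphs $G$ and $F$, let $\ex^*(G,F)$ be the largest number of edges in a subgraph of $G$ that has a proper edge-colouring with no rainbow copy of $F$. The rainbow Tur\'an number is $\ex^*(n,F)=\ex^*(K_n,F)$. Keevash, Mubayi, Sudakov and Verstra\"ete \cite{KMSV} showed that $\ex^*(n,C_{2k})=\Omega(n^{1+1/k})$ and conjectured a matching upper bound. After progress by Das, Lee and Sudakov \cite{DLS}, the conjecture was settled by Janzer. His result covers the theta graph $\theta_{k,t}$, in which two vertices are joined by $t$ internally disjoint paths of length $k$. The cycle $C_{2k}$ is the case $t=2$.

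\begin{theorem}[Janzer \cite{J}]\label{thm:J}
For all $k,t\geq2$, we have $\ex^*(n,\theta_{k,t})=O(n^{1+1/k})$.
\end{theorem}

Kim, Lee, Liu and Tran \cite{KLLT} later made the constant for cycles polynomial in $k$, and Liu and Yang \cite{LY} extended the theorem to bipartite graphs with feedback vertex number one. Our first result bounds the number of the graphs in question.

\begin{theorem}\label{thm:count}
For all $k,t\geq2$, the number of graphs on $[n]$ that have a proper edge-colouring with no rainbow $\theta_{k,t}$ is $2^{\Theta(n^{1+1/k})}$.
\end{theorem}

These graphs form a family closed under taking subgraphs, so Theorem \ref{thm:count} implies Theorem~\ref{thm:J}. It also implies the bound $2^{O(n^{1+1/k})}$ on the number of graphs with no copy of $\theta_{k,t}$ at all. That bound is due to Kleitman and Winston \cite{KW} for $C_4$, to Morris and Saxton \cite{MS} for all even cycles, and to Corsten and Tran \cite{CT} for theta graphs.

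\subsection{Rainbow Tur\'an numbers of random graphs}

Extending work of F\"uredi \cite{F} on $C_4$, Morris and Saxton \cite{MS} proved that with high probability (whp) every $C_{2k}$-free subgraph of $G(n,p)$ has $O(p^{1/k}n^{1+1/k})$ edges, provided that $p\geq n^{-\frac{k-1}{2k-1}}(\log n)^{2k}$. Their matching construction needs graphs with $\Omega(n^{1+1/k})$ edges and girth more than $2k$, which are available for $k\in\{2,3,5\}$. McKinley and Spiro \cite{McS} obtained the corresponding bounds for $\theta_{k,t}$ when $t$ is large. For very sparse random graphs, the following is known.

\begin{theorem}[Kohayakawa--Kreuter--Steger \cite{KKS}]\label{thm:KKS}
Let $k\geq2$ and $p=\alpha n^{-1+\frac1{2k-1}}$, where $2\leq\alpha\leq n^{1/(2k-1)^2}$. Then whp the largest $C_{2k}$-free subgraph of $G(n,p)$ has $\Theta(n(n\log\alpha)^{\frac1{2k-1}})$ edges.
\end{theorem}

In the coloured setting, Kohayakawa, Konstadinidis and Mota \cite{KKM} gave a density above which every proper colouring of the whole of $G(n,p)$ has a rainbow copy of a given graph. We treat subgraphs with a polynomially small proportion of the edges.

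\begin{theorem}\label{thm:cycles}
Let $k\geq2$ and $\e>0$. Then whp
\[
\ex^*(G(n,p),C_{2k})=
\begin{cases}
\Theta\big(p^{1/k}n^{1+1/k}\big)&\text{if } n^{-\frac{k-1}{2k-1}}(\log n)^{2k}\leq p\leq1,\\[1mm]
\Theta\big(n(n\log n)^{\frac1{2k-1}}\big)&\text{if } n^{-\frac{2k-2}{2k-1}+\e}\leq p\leq n^{-\frac{k-1}{2k-1}-\e}.
\end{cases}
\]
\end{theorem}

Taking $p=1$ recovers Janzer's theorem for cycles. For $n^{-2}\ll p\leq n^{-\frac{2k-2}{2k-1}}$, the deletion method shows that the answer is $\Theta(pn^2)$.

The first case holds more generally. Call an edge-colouring \emph{locally $b$-bounded} if no vertex meets more than $b$ edges of one colour, and define $\ex^*_b$ using these colourings in place of proper ones. Throughout the paper we write
\[
\beta=\frac{t-1}{kt-1},\qquad\text{so that}\qquad\frac1{2k-1}\leq\beta<\frac1k.
\]

\begin{theorem}\label{thm:random}
Fix $k,t\geq2$. Let $n^{\beta-1}\leq p\leq1$, let $1\leq b\leq pn$ be an integer and put $\Phi=b^{1-1/k}p^{1/k}n^{1+1/k}$. Then whp
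\[
\Omega\big(\Phi+n^{1+\beta}\big)\leq\ex^*_b(G(n,p),\theta_{k,t})\leq O\big(\Phi+n^{1+\beta}(\log n)^2\big).
\]
In particular, whp $\ex^*(G(n,p),\theta_{k,t})=\Theta(p^{1/k}n^{1+1/k})$ if $p\geq n^{-\frac{k-1}{kt-1}}(\log n)^{2k}$.
\end{theorem}

\subsection{Theta graphs with many paths}

The proof of Theorem \ref{thm:J} in \cite{J} gives the constant $O_k(t^4)$. Without colours, Bukh and Tait \cite{BT} obtained the constant $O_k(t^{1-1/k})$ and showed that it has the right order for odd $k$ and large $t$. Our estimates give the rainbow version of their theorem with little extra work.

\begin{theorem}\label{thm:t}
For $k\geq2$ and $2\leq t\leq n$, we have $\ex^*(n,\theta_{k,t})=O_k(t^{1-1/k}n^{1+1/k})$. If $k$ is odd, then $\ex^*(n,\theta_{k,t})=\Theta_k(t^{1-1/k}n^{1+1/k})$.
\end{theorem}

\subsection{Overview of the proof}

Following Morris and Saxton, we combine a balanced supersaturation statement with the container method \cite{BMS,ST}. The difficulty is that recording the colour of an edge costs about $\log n$ bits, which we cannot afford. We therefore deal with colourings before building containers. Our key lemma says that every dense enough graph has a subgraph $G$ whose random sample is exponentially unlikely to admit a colouring with no rainbow $\theta_{k,t}$.

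To prove it, we choose $G$ so that no edge lies in many more closed $2k$-walks than the average. As in \cite{J}, we work with a uniformly random closed walk. Spectral estimates show that this walk is well spread and rarely uses two sampled edges of the same colour. Now take a colouring of the sample with no rainbow copy, and split the colours at random into two classes (random splitting of colours is also used in \cite{KKM}). The sample then has noticeably fewer copies through pairs of edges from different classes than it should. This shortage is still visible on small subsets of the two classes, and there are few enough of those for a union bound with Janson's inequality.

\medskip
Section \ref{sec:key} contains the key lemma. Theorems \ref{thm:count} and \ref{thm:random} are deduced in Section \ref{sec:count}. Section~\ref{sec:flat} completes the proof of Theorem \ref{thm:cycles}, and Section \ref{sec:t} proves Theorem \ref{thm:t}. Section \ref{sec:remarks} lists what remains open.

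\medskip
\textbf{Notation.} Graphs are identified with their edge sets. For a set $E$, the random subset $E_q$ contains each element independently with probability $q$. We write $\cF_b$ for the class of graphs that have a locally $b$-bounded colouring with no rainbow $\theta_{k,t}$. The number of closed walks $(x_1,\dots,x_{2k})$ in $G$ is $h(G)$, so $h(G)=\tr A^{2k}$, where $A$ is the adjacency matrix. A \emph{step} of a walk is one of its edges together with the direction of travel. Logarithms are natural. Unless we say otherwise, constants may depend on $k$ and $t$, but not on $b$.

\section{The key lemma}\label{sec:key}

\subsection{Two forms of the statement}

For reals $\Delta>0$ and $m\geq1$, call a non-empty graph $\Gamma$ \emph{$(\Delta,m)$-rich} if it has maximum degree at most $\Delta$ and $h(\Gamma)\geq e(\Gamma)\Delta^{2k-1}/m$. Put
\[
q_0(\Delta,m)=\max\big\{b\,(m/\Delta^k)^{\frac1{k-1}},\ m^\beta/\Delta\big\}.
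\]

\begin{lemma}\label{lem:key}
There are constants $C$ and $c\in(0,1)$ such that, if $Cq_0(\Delta,m)\leq q\leq1$, then every $(\Delta,m)$-rich graph has a non-empty subgraph $G$ with
\begin{equation}\label{eq:forcing}
\PP(G_q\in\cF_b)\leq\exp(-cq\,e(G)).
\end{equation}
\end{lemma}

We call a non-empty graph satisfying \eqref{eq:forcing} \emph{$q$-forcing}. Rich subgraphs are supplied by a form of the regularisation argument of Erd\H os and Simonovits \cite{ES}.

\begin{lemma}\label{lem:reg}
Every $n$-vertex graph with at least $Dn>0$ edges has a $(\Delta,m)$-rich subgraph, for some $\Delta$ and $m$ such that $\Delta/m^\alpha=\Omega_k(D/n^\alpha)$ for all $\alpha\in[\frac1{2k},1]$.
\end{lemma}

\begin{proof}
Take a subgraph $\Gamma_0$ maximising $e(\Gamma_0)/|V(\Gamma_0)|^{1+\frac1{2k}}$, with $v$ vertices and $D_0v$ edges. Since $v\leq n$, we have $D_0/v^\alpha\geq D/n^\alpha$ for all $\alpha\geq\frac1{2k}$. Choose an integer $L=L(k)$ with $L(4/L)^{1+\frac1{2k}}\leq1/2$, and let $\Delta=LD_0$ and $m=L^{2k}v$.

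The set $U$ of vertices of degree more than $\Delta$ has size at most $2v/L$. If $U\neq\emptyset$, then $v/L\geq1/2$, so $V(\Gamma_0)$ is covered by $L$ sets of size at most $2v/L$. By maximality, each of them spans, together with $U$, at most $(4/L)^{1+\frac1{2k}}D_0v$ edges. So deleting the edges that meet $U$ leaves a graph $\Gamma$ with at least $D_0v/2$ edges. Its largest eigenvalue is at least $2e(\Gamma)/v\geq D_0$, whence $h(\Gamma)\geq e(\Gamma)D_0^{2k-1}/v\geq e(\Gamma)\Delta^{2k-1}/m$.
\end{proof}

Taking $\alpha=1/k$ and $\alpha=\beta$ gives $q_0(\Delta,m)=O(q_0(D,n))$, and so the second form of the key lemma.

\begin{corollary}\label{cor:key}
There is a constant $C'$ such that, if $C'q_0(D,n)\leq q\leq1$, then every $n$-vertex graph with at least $Dn$ edges has a $q$-forcing subgraph.
\end{corollary}

\subsection{Counting closed walks}

Let $\sqrt\Delta\leq\lambda\leq\Delta$. A graph with adjacency matrix $A$ is \emph{$(\Delta,\lambda)$-tame} if it has maximum degree at most $\Delta$ and $(A^{2k-1})_{xy}\leq\lambda^{2k-2}$ for every edge $xy$. We always write $\rho=\lambda^2/\Delta\geq1$. Parts (b) and (d) below are spectral counterparts of the key lemmas of \cite{J}.

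\begin{lemma}\label{lem:walks}
Let $G$ be $(\Delta,\lambda)$-tame with at most $N$ edges, and let $\Lambda=N\lambda^{2k-2}$.
\begin{enumerate}[label=(\alph*)]
\item For $1\leq a\leq2k$ and any vertices $x,y$, we have $(A^a)_{xy}\leq\lambda^a/\rho$.
\item For $i\neq j$, at most $2\Lambda/\rho$ closed $2k$-walks have $x_i=x_j$.
\item Let $\emptyset\neq J\subsetneq[k]$. At most $2\Lambda/\rho^{|J|}$ ordered pairs of $k$-walks have the same first vertex, the same last vertex, and the same $j$th step for every $j\in J$.
\item Let $G_1,G_2,\dots$ be subgraphs of $G$ of maximum degree at most $b$, with $\sum_r e(G_r)\leq s$. For $i\neq j$, there are at most $2bs\lambda^{2k-2}/\rho$ ways to choose an index $r$ and a closed $2k$-walk whose $i$th and $j$th edges lie in $G_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_l$ be an orthonormal eigenbasis of $A$, with eigenvalues $\mu_l$, and let $M_a(x)=\sum_l|\mu_l|^av_l(x)^2$. Then $M_2(x)=d(x)$ and $M_{2k}(x)=(A^{2k})_{xx}\leq d(x)\lambda^{2k-2}$. H\"older's inequality gives $M_a(x)\leq d(x)\lambda^{a-2}$ for $2\leq a\leq2k$. Hence, by Cauchy--Schwarz,
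\begin{equation}\label{eq:pointwise}
(A^a)_{xy}\leq\sqrt{d(x)d(y)}\,\lambda^{a-2}\leq\lambda^a/\rho\qquad(2\leq a\leq2k).
\end{equation}
For $a=1$ we have $\lambda/\rho=\Delta/\lambda\geq1$. This proves (a).

In (b), the positions $i$ and $j$ cannot be consecutive. So for some $2\leq a\leq2k-2$ the count is $\sum_x(A^a)_{xx}(A^{2k-a})_{xx}$, which by \eqref{eq:pointwise} is at most $\sum_xd(x)\lambda^{2k-2}/\rho$.

For (c), choose one common step in at most $2N$ ways and work outwards from it. Every further common step has at most $\Delta$ choices. On a maximal interval of $a$ indices outside $J$, the two walks form a closed $2a$-walk from a vertex that is already known, which has at most $\lambda^{2a}/\rho$ choices. There is at least one such interval, so the count is at most $2N\Delta^{|J|-1}\lambda^{2k-2|J|}/\rho=2\Lambda/\rho^{|J|}$.

For (d), let $B_r$ be the adjacency matrix of $G_r$. The count is $\sum_r\tr(B_rA^aB_rA^{a'})$ for some $a,a'\geq0$ with $a+a'=2k-2$. By the weighted AM--GM inequality and the symmetry of $B_r$,
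\[
\tr(B_rA^aB_rA^{a'})=\sum_{l,l'}\langle v_l,B_rv_{l'}\rangle^2\mu_l^a\mu_{l'}^{a'}\leq\sum_{l,l'}\langle v_l,B_rv_{l'}\rangle^2\mu_l^{2k-2}=\tr(B_r^2A^{2k-2}).
\]
The entries of $\sum_rB_r^2$ are non-negative and add up to $\sum_{r,x}d_{G_r}(x)^2\leq2bs$. Now apply (a).
\end{proof}

These bounds are useful when $h(G)$ is comparable to $\Lambda$, which we now arrange. Let $K=2(4k)^{2k}$.

\begin{lemma}\label{lem:tame}
If $\Delta^k\geq4m$, then every $(\Delta,m)$-rich graph has, for some $\lambda$, a non-empty $(\Delta,\lambda)$-tame subgraph $G$ such that $N=e(G)$ and $h=h(G)$ satisfy
\[
h\geq N\Delta^{2k-1}/(2m),\qquad N\lambda^{2k-2}\leq Kh,\qquad\rho^{k-1}\geq\Delta^k/(4m).
\]
\end{lemma}

\begin{proof}
Take a non-empty subgraph $\Gamma$ maximising $h(\Gamma)/e(\Gamma)$, with adjacency matrix $B$. Let $R=(4k)^{2k}$, and call an edge $xy$ heavy if $(B^{2k-1})_{xy}>Rh(\Gamma)/e(\Gamma)$. There are at most $e(\Gamma)/R$ heavy edges, so by maximality their adjacency matrix $B_0$ satisfies $\tr B_0^{2k}\leq h(\Gamma)/R$. By H\"older's inequality for Schatten norms, the number of closed $2k$-walks that use a heavy edge is at most
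\[
2k\tr(B_0B^{2k-1})\leq2k\,(\tr B_0^{2k})^{\frac1{2k}}(\tr B^{2k})^{1-\frac1{2k}}\leq h(\Gamma)/2.
\]
Let $G$ consist of the other edges, so that $h/N\geq h(\Gamma)/(2e(\Gamma))$. Define $\lambda^{2k-2}$ as the maximum of $(A^{2k-1})_{xy}$ over the edges of $G$. Then $\lambda\leq\Delta$ and the first two inequalities hold. The maximum is at least the average $h/(2N)$, which gives the third inequality and hence $\lambda\geq\sqrt\Delta$.
\end{proof}

\subsection{A well spread theta graph}

We use the following experiment, adapted from \cite{J}. Write $w(x,y)=(A^k)_{xy}$. Pick a pair $(x,y)$ with probability $w(x,y)^2/h(G)$, and then pick independent uniformly random $k$-walks $W_1,W_2,\dots$ from $x$ to $y$. Any two of the $W_i$ together form a uniformly random closed $2k$-walk.

\begin{lemma}\label{lem:spread}
Let $M=4ktK$ and $\e>0$. Assume the hypotheses of Lemma \ref{lem:key}, with $C$ large in terms of $k,t,\e$. Then there is a subgraph $G$ with $N\geq1$ edges and a random copy $\mathbf F$ of $\theta_{k,t}$ in $G$ such that $\pi(\sigma)=\PP(\sigma\subseteq\mathbf F)$ has the following properties.
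\begin{enumerate}[label=(\roman*)]
\item $\pi(\{e\})\leq M/N$ for every edge $e$.
\item $\pi(\sigma)\leq\e q^{|\sigma|-1}/N$ for every set $\sigma$ of at least two edges.
\item Let $H\subseteq G$ have at most $2qN$ edges and a locally $b$-bounded colouring. Then the sum of $\pi(\sigma)$ over all monochromatic pairs $\sigma$ of edges of $H$ is at most $\e q^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Cq_0(\Delta,m)\leq q\leq1$, Lemma \ref{lem:tame} applies. Let $G$ be the graph it gives. Then
\[
q\rho\geq Cb/4,\qquad q\Delta\geq Cm^\beta,\qquad(q\lambda)^2=q\rho\cdot q\Delta\geq1.
\]
Put $w_0=h/(8N\Delta^{k-1})\geq\Delta^k/(16m)$. Call a $k$-walk $W$ from $x$ to $y$ \emph{light} if $w(x,y)\geq w_0$ and, for every $J\subsetneq[k]$, the proportion of $k$-walks from $x$ to $y$ that share with $W$ all the steps indexed by $J$ is at most $q^{|J|}$.

In the experiment, $\PP(w(x,y)<w_0)\leq w_0\sum_{x,y}w(x,y)/h\leq1/4$. For $J\neq\emptyset$, the proportion belonging to $W_i$ and $J$ has mean at most $2K\rho^{-|J|}$ by Lemma \ref{lem:walks}(c), so it exceeds $q^{|J|}$ with probability $O(1/C)$. By Lemma \ref{lem:walks}(b), two of the walks fail to form a cycle with probability $O(1/C)$. So with probability at least $1/2$, the walks $W_1,\dots,W_t$ are light and form a copy of $\theta_{k,t}$. Let $\mathbf F$ be their union, conditioned on this event. The conditioning at most doubles any probability.

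A given step occurs in a given position with probability at most $\lambda^{2k-2}/h\leq K/N$, which proves (i). By Lemma \ref{lem:walks}(d), two given positions carry edges of $H$ of the same colour with probability at most $4Kbq/\rho\leq16Kq^2/C$, which proves (iii).

For (ii), fix one of the $O(1)$ ways to give positions and directions to the edges of $\sigma$. Let $J_i$ be the set of prescribed positions in $W_i$, where by symmetry $|J_1|\geq\dots\geq|J_t|$. Let $j$ be the number of indices with $J_i=[k]$. For $i\geq3$, given $W_1$ and $W_2$, the probability that $W_i$ is light and has the prescribed steps is at most $1/w_0$ if $J_i=[k]$, and at most $q^{|J_i|}$ otherwise.

If $j\leq1$, then $s=|J_1|+|J_2|$ lies between $2$ and $2k-1$. Applying Lemma \ref{lem:walks}(a) to each gap between prescribed steps, we see that $(W_1,W_2)$ has at most $\lambda^{2k-s}/\rho$ possible values. So the probability that all walks are light and as prescribed is at most
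\[
\frac{K\lambda^{2-s}}{\rho N}\,q^{|\sigma|-s}\leq\frac K{q\rho}\cdot\frac{q^{|\sigma|-1}}N.
\]
If $j\geq2$, then that probability is at most
\[
\frac{q^{|\sigma|-jk}}{h\,w_0^{j-2}}\leq\frac{16^jm^{j-1}}{(q\Delta)^{jk-1}}\cdot\frac{q^{|\sigma|-1}}N.
\]
Since $\frac{j-1}{jk-1}\leq\beta$, the first factor on the right is $O(1/C)$ in both cases.
\end{proof}

\subsection{Ruling out all colourings}

We use Harris's inequality and the following form of Janson's inequality \cite{Jan}. Let $R_i$ be non-empty subsets of a finite set $E$, let $a_i\geq0$, and put $X=\sum_ia_i\mathbf 1[R_i\subseteq E_q]$. Then, for $u\geq0$,
\begin{equation}\label{eq:janson}
\PP(X\leq\EE X-u)\leq\exp\Big(-\frac{u^2}{2V}\Big)\quad\text{whenever}\quad V\geq\sum_{i,j:\,R_i\cap R_j\neq\emptyset}a_ia_jq^{|R_i\cup R_j|}.
\end{equation}
The sum includes the terms $i=j$. The weighted statement follows from the usual one by repeating sets, rescaling and taking limits.

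\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $f=kt$, $r=\binom f2$ and $M_1=f^4(fM+2^f)$. Choose $\delta\in(0,1/4)$ with $2\exp(-\frac1{512\delta M_1})\leq\frac1{512M_1}$, and then a sufficiently small $\e\leq\delta^2$. Take $G$ and $\mathbf F$ from Lemma \ref{lem:spread}, and write $P(F)=\PP(\mathbf F=F)$ and $\mu=qN$. Summing (ii) over all pairs of edges shows that $\mu\geq1/\e$.

For $H\subseteq G$, put
\[
Z(H)=q^{-f}\sum_{F\subseteq H}P(F),\qquad Y(H)=q^{-2}\sum_{\sigma\subseteq H,\ |\sigma|=2}\pi(\sigma).
\]
Then $\EE Z(G_q)=1$ and $\EE Y(G_q)=r$. For $Y$, the sum in \eqref{eq:janson} is at most
\[
q^{-1}\sum_e\big(f\pi(\{e\})\big)^2+q^{-2}\sum_{|\sigma|=2}\pi(\sigma)^2\leq\frac{f^3M+r\e}\mu\leq\frac{M_1}\mu,
\]
and therefore
\begin{equation}\label{eq:Y}
\PP\big(Y(G_q)<r-1/8\big)\leq\exp\big(-\mu/(128M_1)\big).
\end{equation}

A \emph{marked copy} is a triple $\tau=(F,e,e')$, where $F$ is a copy of $\theta_{k,t}$ in $G$ and the marks $e,e'$ are distinct edges of $F$. Let $R_\tau=F\setminus\{e,e'\}$ and $a_\tau=\delta^{-2}q^{-f}P(F)$. For disjoint $S,S'\subseteq G$, define
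\[
X_{S,S'}(H)=\sum_{\tau:\ e\in S,\ e'\in S'}a_\tau\mathbf 1[R_\tau\subseteq H],\qquad\bar X_{S,S'}=\EE X_{S,S'}(G_q)=\frac1{(\delta q)^2}\sum_{e\in S,\ e'\in S'}\pi(\{e,e'\}).
\]
For $T\subseteq G$, let $V(T)$ be the sum of $a_\tau a_{\tau'}q^{|R_\tau\cup R_{\tau'}|}$ over the ordered pairs of marked copies that have all their marks in $T$ and satisfy $R_\tau\cap R_{\tau'}\neq\emptyset$. Thus \eqref{eq:janson} applies to $X_{S,S'}$ with $V=V(S\cup S')$.

\medskip
\noindent\textbf{Claim 1.} $\EE V(G_{\delta q})\leq M_1/\mu$.

\noindent\textbf{Proof of Claim 1.} Consider a pair $\tau,\tau'$ on copies $F,F'$, with $i$ common marks and $l=|R_\tau\cap R_{\tau'}|\geq1$. It contributes $P(F)P(F')q^{-l}(\delta q)^{-i}$ to the expectation, and $i+l\leq|F\cap F'|$. The factor $q^{-l}(\delta q)^{-i}$ equals $q^{-1}$ if $|F\cap F'|=1$, and is at most $\delta^{-2}q^{-|F\cap F'|}$ in any case. Sum over $F'$ according to its intersection with $F$, using (i) and (ii). The total is at most $f^4(fM+2^f\delta^{-2}\e)/\mu$. $\Box$

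\medskip
Call $H\subseteq G$ \emph{modest} if
\[
e(H)\leq2\mu,\qquad Z(H)\leq1+\frac1{4r},\qquad\EE V(H_\delta)\leq2M_1/\mu.
\]
By Markov's inequality, $G_q$ satisfies these conditions with probabilities at least $\frac12$, $\frac1{4r+1}$ and $\frac12$. They are decreasing properties, as is membership of $\cF_b$. So Harris's inequality gives
\begin{equation}\label{eq:modest}
\PP(G_q\in\cF_b)\leq20r\cdot\PP(G_q\in\cF_b\text{ and $G_q$ is modest}).
\end{equation}

\noindent\textbf{Claim 2.} If $H\in\cF_b$ is modest and $Y(H)\geq r-1/8$, then there are disjoint $S,S'\subseteq H$ with
\begin{equation}\label{eq:witness}
\bar X_{S,S'}-X_{S,S'}(H)\geq\frac1{16}+\frac{|S\cup S'|}{32\delta\mu}+\frac\mu{32M_1}V(S\cup S').
\end{equation}
\noindent\textbf{Proof of Claim 2.} Fix a locally $b$-bounded colouring of $H$ with no rainbow $\theta_{k,t}$. Put each colour into one of two classes by a fair coin toss, and let $S$ and $S'$ consist of the edges of $H_\delta$ in the first and second class. For $e,e'\in H$, the probability that $e\in S$ and $e'\in S'$ is $\delta^2/4$ if their colours differ, and zero otherwise. By (iii),
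\[
\EE\bar X_{S,S'}\geq\tfrac12(Y(H)-\e)\geq\tfrac12\big(r-\tfrac14\big).
\]
Every copy $F\subseteq H$ has at most $r-1$ pairs of edges with different colours, so
\[
\EE X_{S,S'}(H)\leq\tfrac12(r-1)Z(H)\leq\tfrac12\big(r-\tfrac34\big).
\]
Hence the left side of \eqref{eq:witness} has mean at least $1/4$. As $H$ is modest, the right side has mean at most $3/16$. $\Box$

\medskip
Inequality \eqref{eq:witness} does not refer to a colouring. Fix disjoint $S,S'\subseteq G$ with union $T$. The event $T\subseteq G_q$ is increasing, while the event that $H=G_q$ satisfies \eqref{eq:witness} is decreasing (and empty if $V(T)=0$). By Harris's inequality, \eqref{eq:janson} and the bound $(u+vV)^2/(2V)\geq2uv$, both events hold with probability at most
\[
q^{|T|}\exp\Big(-\frac\mu{256M_1}-\frac{|T|}{512\delta M_1}\Big).
\]
By the choice of $\delta$, the sum of this over all $S,S'$ is
\[
\exp\Big(-\frac\mu{256M_1}\Big)\Big(1+2q\exp\Big(-\frac1{512\delta M_1}\Big)\Big)^N\leq\exp\Big(-\frac\mu{512M_1}\Big).
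\]
Together with \eqref{eq:Y}, \eqref{eq:modest} and Claim 2, this gives $\PP(G_q\in\cF_b)\leq40r\exp(-\mu/(512M_1))$. Since $\mu\geq1/\e$ and $\e$ is small, \eqref{eq:forcing} holds with $c=1/(1024M_1)$.
\end{proof}

\section{Counting and random hosts}\label{sec:count}

\subsection{The upper bounds}

Both upper bounds come from one weighted count.

\begin{theorem}\label{thm:weighted}
For $n\geq2$, $b\geq1$ and $0<z\leq3$, the graphs $H\in\cF_b$ on $[n]$ satisfy
\[
\log\sum_Hz^{e(H)}=O\big(b^{1-1/k}z^{1/k}n^{1+1/k}+n^{1+\beta}(\log n)^2\big).
\]
\end{theorem}

We use the hard-core container lemma of Campos and Samotij \cite[Theorem B]{CS}. We need its conclusion for all subgraphs of a container, so we repeat their short argument. It rests on the following inequality \cite[Proposition 2.2]{CS}: if $\mathcal I$ is a non-empty decreasing family of subsets of a finite set $E$ and $0<q<1$, then
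\begin{equation}\label{eq:CS}
\log\PP(E_q\in\mathcal I)\geq\Big(|E|-\frac{\EE\big[|E_q|\;\big|\;E_q\in\mathcal I\big]}q\Big)\log(1-q).
\end{equation}

\begin{lemma}\label{lem:container}
Let $\Gamma$ be a graph and $0<q\leq1/2$. To every $S\subseteq\Gamma$ in $\cF_b$ one can assign a graph $\Gamma(S)\subseteq\Gamma\setminus S$ with no $q$-forcing subgraph, so that the following holds. Every $H\subseteq\Gamma$ in $\cF_b$ has a subset $S$ with $|S|\leq8q\,e(\Gamma)/c$ and $H\setminus S\subseteq\Gamma(S)$.
\end{lemma}

\begin{proof}
Let $\eta=c/4$ and $\phi(S)=\PP(S\cup\Gamma_q\in\cF_b)$. Let $\Gamma(S)$ consist of the edges $e\in\Gamma\setminus S$ with $\phi(S\cup\{e\})\geq(1-\eta)\phi(S)$. Given $H$, choose $S\subseteq H$ to minimise $\phi(S)/(1-\eta)^{|S|}$. Then $H\setminus S\subseteq\Gamma(S)$, and $(1-q)^{e(\Gamma)}\leq\phi(S)\leq(1-\eta)^{|S|}$ gives the bound on $|S|$.

Now let $S\in\cF_b$ and $G\subseteq\Gamma(S)$. Let $X$ be $\Gamma_q$ conditioned on $S\cup\Gamma_q\in\cF_b$. Every $e\in G$ lies in $X$ with probability $q\phi(S\cup\{e\})/\phi(S)\geq(1-\eta)q$. So for some value $X_0$ of $X\setminus G$, the conditional mean of $|X\cap G|$ is at least $(1-\eta)q\,e(G)$. Apply \eqref{eq:CS} to $\mathcal I=\{I\subseteq G:S\cup X_0\cup I\in\cF_b\}$, which is contained in $\cF_b$. We get $\PP(G_q\in\cF_b)\geq\exp(-2\eta q\,e(G))$, so $G$ is not $q$-forcing.
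\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $\Phi=b^{1-1/k}z^{1/k}n^{1+1/k}$ and $D_*=6C'\Phi/(zn)$, where $C'\geq1$ is from Corollary \ref{cor:key}. Since $z\leq3$, we have $D_*\geq2C'b^{1-1/k}n^{1/k}$. Hence $C'q_0(D,n)\leq1/2$ for all $D\geq D_*$. If $D_*>n$, then the trivial bound $(1+z)^{n^2}\leq\exp(znD_*)$ suffices. Otherwise let $D_j=n2^{-j}$, and let $J=O(\log n)$ be the largest integer with $D_J\geq D_*$.

Given $H$, start from $\Gamma_0=K_n$. For $j=1,\dots,J$, apply Lemma \ref{lem:container} with $q=C'q_0(D_j,n)$ to $\Gamma_{j-1}$ and $H\setminus(S_1\cup\dots\cup S_{j-1})$. This gives a set $S_j$ and a graph $\Gamma_j=\Gamma_{j-1}(S_j)$, and $e(\Gamma_j)\leq D_jn$ by Corollary \ref{cor:key}. The graph $\Gamma_j$ depends only on $S_1,\dots,S_j$, and $H$ is the disjoint union of $S_1,\dots,S_J$ and a subgraph of $\Gamma_J$. Writing $i=J-j$, we have $z\,e(\Gamma_{j-1})=O(2^i\Phi)$ and $|S_j|\leq T_j$, where
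\[
T_j=O\big(bn(n/D_j)^{\frac1{k-1}}+n^{1+\beta}\big)=O\big(2^{-\frac i{k-1}}\Phi+n^{1+\beta}\big).
\]
For fixed $S_1,\dots,S_{j-1}$, the sum of $z^{|S_j|}$ over the possible $S_j$ is therefore at most
\[
4^{iT_j}(1+4^{-i}z)^{e(\Gamma_{j-1})}\leq\exp\big(O(iT_j+2^{-i}\Phi)\big).
\]
The subgraphs of $\Gamma_J$ contribute at most $(1+z)^{D_Jn}=\exp(O(\Phi))$. The product of all these bounds is $\exp(O(\Phi+n^{1+\beta}J^2))$.
\end{proof}

\subsection{The construction and the proofs of Theorems \ref{thm:count} and \ref{thm:random}}\label{sec:construction}

We blow up the construction of \cite{KMSV}, as Morris and Saxton do with graphs of large girth. Let $1\leq s\leq n/2$ be an integer and $v=\lfloor n/(2s)\rfloor$. By the Bose--Chowla theorem \cite{BC}, there is a set $B\subseteq\mathbb Z_v$ of size $\Omega_k(v^{1/k})$ in which every multiset of $k$ elements is determined by its sum. Take disjoint $s$-sets $U_x,V_x\subseteq[n]$ for $x\in\mathbb Z_v$. For all $x\in\mathbb Z_v$ and $a\in B$, join $U_x$ completely to $V_{x+a}$ and give these edges the label $a$. Call the resulting graph $\Gamma^{(s)}$. It has $\Omega_k(s^{1-1/k}n^{1+1/k})$ edges. The labels $a_1,\dots,a_{2k}$ around a $2k$-cycle satisfy $a_1+a_3+\dots+a_{2k-1}=a_2+a_4+\dots+a_{2k}$, so two of them are equal.

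\begin{proof}[Proof of Theorem \ref{thm:count}]
The upper bound is Theorem \ref{thm:weighted} with $b=z=1$, since $\beta<1/k$. For the lower bound, the labels colour $\Gamma^{(1)}$ properly, so all its subgraphs lie in $\cF_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Let $X=\ex_b^*(G(n,p),\theta_{k,t})$. By the union bound, $\PP(X\geq u)\leq3^{-u}\sum_H(3p)^{e(H)}$, where $H$ runs over the graphs in $\cF_b$ on $[n]$. So Theorem \ref{thm:weighted} gives the upper bound.

Deleting an edge lowers $X$ by at most one, and at most $X$ edges have this effect. The Efron--Stein inequality then gives $\operatorname{Var}X\leq\EE X$, so it is enough to bound $\EE X$ from below.

Let $s=\lceil b/(4p)\rceil=\Theta(b/p)$. Keep an edge of $G(n,p)\cap\Gamma^{(s)}$ if each of its ends meets at most $b$ edges of this graph with the same label. Given that the edge is present, each end meets on average $(s-1)p\leq b/4$ other such edges, so the edge is kept with probability at least $1/2$. The kept edges form a graph in $\cF_b$. Hence $\EE X\geq p\,e(\Gamma^{(s)})/2=\Omega(\Phi)$.

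Next let $p'=n^{\beta-1}/2\leq p$. The expected number of copies of $\theta_{k,t}$ in $G(n,p')$ is at most $n^{t(k-1)+2}(p')^{kt}\leq p'n^2/8$. Deleting an edge from each copy shows that $\EE X=\Omega(n^{1+\beta})$.
\end{proof}

\section{Even cycles in sparser random graphs}\label{sec:flat}

The first case of Theorem \ref{thm:cycles} is part of Theorem \ref{thm:random}. Here we prove the second, so $t=2$, $b=1$ and $\beta=\frac1{2k-1}$. Let $d=\lceil(n\log n)^\beta\rceil$ and $T=dn$. In this range we can afford to record colours. A \emph{coloured edge} is an edge of $K_n$ together with a colour from $[n^2]$, and we view a coloured graph as a set of coloured edges.

\begin{lemma}\label{lem:phase}
For every $\e>0$ there are $\gamma>0$ and $L$ such that the following holds for large $n$. For every set $X$ of coloured edges, there is a family of at most $n^{LT}$ subsets of $X$ with two properties.
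\begin{enumerate}[label=(\roman*)]
\item Each member has size at most $n^{-\gamma}|X|$, or has at most $n^{1+k\beta+\e}$ underlying edges.
\item If $H\subseteq X$ is a properly coloured graph with no rainbow $C_{2k}$ and $|H|\geq LT$, then some member contains at least $|H|/L$ elements of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\gamma$ small in terms of $k$ and $\e$, and then $L$ large. Implied constants depend only on $k$. We describe a procedure which, given $H$, \emph{lists} some sets satisfying (i). Each listed set is determined by $X$, by one of $O(1/\gamma)$ values of a parameter $\ell$, and by at most three sets of $O(T)$ edges or coloured edges. So at most $n^{LT}$ sets can ever be listed, and they form our family. Suppose for a contradiction that every set listed for $H$ contains fewer than $|H|/L$ elements of $H$.

\medskip
\noindent\textbf{Step 1: cleaning.} Sort the edges into at most $3/\gamma$ classes by the number of colours they have in $X$, so that on each class this number lies in $(n^{-\gamma}\ell,\ell]$ for some $\ell\geq1$. Let $\Gamma$ be a class containing at least $\gamma|H|/3$ edges of $H$, and write $e(\Gamma)=N=Dn$. If $D\leq n^{k\beta+\e}$, we list the elements of $X$ lying over $\Gamma$ and have a contradiction. So $D>n^{k\beta+\e}$, and hence
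\begin{equation}\label{eq:slack}
(n/D)^{\frac1{k-1}}\leq n^{\beta-\e/k}.
\end{equation}
Call a subset of $X$ \emph{small} if it has at most $n^{-2\gamma}\ell N$ elements. Small sets satisfy (i).

Apply Lemma \ref{lem:container} to $\Gamma$ with $q'=n^{\beta-\gamma}/D$. At the cost of at most $T$ edges of $H$, we pass to a subgraph with no $q'$-forcing subgraph. Let $\Delta_0=n^{8k\gamma}D$. In this subgraph, at most $n^{-2\gamma}N$ edges meet a vertex of degree more than $\Delta_0$. Indeed, there are at most $2n^{1-8k\gamma}$ such vertices. If they met more edges, then adding to them one of $\lceil n^{8k\gamma}\rceil$ nearly equal parts of $[n]$ would give a subgraph with $n'=O(n^{1-8k\gamma})$ vertices and $D'n'$ edges, where $D'=\Omega(n^{-2\gamma}D)$. Here $q'D'=\Omega(n^{\beta-3\gamma})$, $(n')^\beta=O(n^{\beta-4\gamma})$ and $n'/D'\leq n/D$. In view of \eqref{eq:slack}, this contradicts Corollary \ref{cor:key}.

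Delete these edges. By Lemma \ref{lem:key} and \eqref{eq:slack}, what remains is not $(\Delta_0,n)$-rich, so it has at most $N\Delta_0^{2k-1}/n$ closed $2k$-walks. Define $\lambda^{2k-2}=n^{2\gamma}\Delta_0^{2k-1}/n$. At most $n^{-2\gamma}N$ edges $xy$ have $(A^{2k-1})_{xy}>\lambda^{2k-2}$. Delete them too, and call the resulting graph $G$. Each of the two deletions removes a small subset of $X$, which we list.

Let $\Delta=\max\{\Delta_0,\lambda\}$, $\rho=\lambda^2/\Delta$ and $q=d/D$. Then $D\leq\Delta\leq n^{O(\gamma)}D$, and by \eqref{eq:slack},
\begin{equation}\label{eq:params}
\Lambda=N\lambda^{2k-2}\leq n^{O(\gamma)}D^{2k},\qquad q^{2k-1}\lambda^{2k-2}\leq n^{O(\gamma)},\qquad q\rho\geq n^{\e/k-O(\gamma)}.
\end{equation}
In particular, $G$ is $(\Delta,\lambda)$-tame and $q\lambda\geq1$. Among the elements of $X$ lying over $G$, at most $2qN=2T$ pairs (vertex, colour) occur more than $\ell/q$ times. Delete the elements involving such a pair, and call the remaining set $X'$. As $H$ is properly coloured, this costs at most $2T$ of its edges. Altogether, $H'=H\cap X'$ has at least $\gamma|H|/4$ elements.

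\medskip
\noindent\textbf{Step 2: unwanted configurations.} A \emph{frame} is an ordered pair of paths of length $k$ made of elements of $X'$, with the same first vertex and the same last vertex, such that every common vertex has the same position in both. Its \emph{body} is the set of coloured edges in positions $2,\dots,k$ of the two paths. A \emph{defect} is either
\begin{itemize}
\item a frame that is not a rainbow cycle, or
\item a frame that is a rainbow cycle, together with a path of $2k-2$ elements of $X'$ which joins the ends of its body and differs from its body.
\end{itemize}
In the second case, the body of the defect also includes the extra path. Give each frame or defect the weight $(q/\ell)^{|\mathrm{body}|}$, and let $Q=\ell^2D^2d^{2k-2}$. By \eqref{eq:params}, $Q_1=\Lambda\ell^2q^{2k-2}$ is at most $n^{O(\gamma)}Q$.

We claim that the defects have total weight $O(Q_1/(q\rho))$. For a frame, let $J\subseteq\{2,\dots,k\}$ be the set of positions in this range where its two paths use the same coloured edge. By Lemma~\ref{lem:walks}(c), the frames with a given $J\neq\emptyset$ have weight at most $2Q_1(q\rho)^{-|J|}$. Among the frames with $J=\emptyset$, those with a common inner vertex have weight $O(Q_1/\rho)$ by Lemma \ref{lem:walks}(b). Those with a repeated colour have weight $O(Q_1/(q\rho))$ by Lemma \ref{lem:walks}(d), applied with maximum degree $\ell/q$ and $s=\ell N$.

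The frames that are rainbow cycles have weight at most $2Q_1$, since $h(G)\leq2\Lambda$. Given such a frame, an extra path shares some $j<2k-2$ coloured edges with its body, in one of $O(1)$ patterns. By Lemma \ref{lem:walks}(a), summing over the extra paths with a given pattern multiplies the weight by at most $(q\lambda)^{2k-2-j}/\rho\leq q^{2k-1}\lambda^{2k-2}/(q\rho)$. By \eqref{eq:params}, the claim therefore holds up to a factor $n^{O(\gamma)}$, which is all we use: the defects have total weight at most $n^{O(\gamma)-\e/k}Q$.

\medskip
\noindent\textbf{Step 3: choosing part of $H'$.} Let $u=n^{3\gamma}q/\ell\leq1$. For $S\subseteq X'$, let $\Psi(S)$ be the sum of $u^{|\mathrm{body}\setminus S|}$ over all defects. Bodies have at most $4k$ elements, so $\Psi(\emptyset)\leq n^{O(\gamma)-\e/k}Q$ and
\[
\sum_{x\in X'}\big(\Psi(S\cup\{x\})-\Psi(S)\big)\leq4k\Psi(S)/u.
\]
Hence the set $B(S)$ of elements $x\in X'$ with $\Psi(S\cup\{x\})>(1+1/T)\Psi(S)$ has size at most $4kT/u=4kn^{-3\gamma}\ell N$, and is small.

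For $S\subseteq H'$, let $U$ be the vertex set of its $d$-core, that is, of its largest subgraph of minimum degree at least $d$. Start with $S=\emptyset$. As long as fewer than half of the edges of $H'$ meet $U$, list $B(S)$ and add to $S$ an element of $H'\setminus(S\cup B(S))$ that does not meet $U$.

The core is obtained by repeatedly removing a vertex of degree less than $d$. So when $U$ grows by $i$ vertices, the number of edges inside it grows by at most $(d-1)i+1\leq di$, and at most $d(n-|U|)$ edges are not inside $U$. Thus $|S|\leq T$ throughout. Since $|H'|/2>T+|H|/L$, there is always an element to add. At the end, at least half of $H'$ meets $U$, and the number of defects with body in $S$ is at most
\begin{equation}\label{eq:defects}
\Psi(S)\leq3\Psi(\emptyset)=o(n^{-4\gamma}Q).
\end{equation}

\noindent\textbf{Step 4: the last two edges.} Let $Y_0$ be the set of elements of $X'$ that meet $U$, and direct each of them towards an end in $U$. Join two elements of $Y_0$ if they form a rainbow $C_{2k}$ with a path in $S$. Then $H'\cap Y_0$ is an independent set in this auxiliary graph.

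Let $Y\subseteq Y_0$ be a set that is not small. At least $|Y|(d-k)^{k-1}$ paths of length $k$ begin with a directed element of $Y$ and continue in $S$. By averaging, we can label the vertices with $0,\dots,k$ so that $\Omega(|Y|d^{k-1})$ of these paths have the labels $0,\dots,k$ in order. Two such paths with the same ends form a frame. By Cauchy--Schwarz, this gives $\Omega(|Y|^2d^{2k-2}/n^2)$ frames, and $|Y|^2d^{2k-2}/n^2\geq n^{-4\gamma}Q$. By \eqref{eq:defects}, most of them belong to no defect with body in $S$. Each of those is a rainbow cycle and is determined by the first edges of its two paths. So $Y$ induces a graph of average degree $\Omega(|Y|d^{2k-2}/n^2)=\Omega(|Y|\log n/T)$.

Now run the Kleitman--Winston algorithm \cite{KW}, starting from $Y=Y_0$. While $Y$ is not small, remove its first element of largest degree in $Y$, in some fixed order. If that element lies in $H'$, record it and remove its neighbours as well. Every recorded element shrinks $Y$ by a factor $1-\Omega(\log n/T)$, so $O(T)$ elements are recorded. Together with $X'$ and $S$, they determine the final set $Y$, which we list. It contains all unrecorded elements of $H'\cap Y_0$. Hence $\gamma|H|/8\leq O(T)+|H|/L=O(|H|/L)$, a contradiction for large $L$.
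\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
In the second case, the lower bound follows from Theorem \ref{thm:KKS} and monotonicity in $p$. For the upper bound, take $\gamma$ and $L$ from Lemma \ref{lem:phase} with $\e/2$ in place of $\e$. Let $R=\lceil4/\gamma\rceil$, $N_0=n^{1+k\beta+\e/2}$ and $s=\lceil4RLT/\e\rceil$.

Starting from the set of all coloured edges, which has size at most $n^4$, apply the lemma repeatedly until there are at most $N_0$ underlying edges. This takes at most $R$ rounds. We obtain at most $n^{RLT}$ graphs, each with at most $N_0$ edges, such that every $H\in\cF_1$ on $[n]$ with at least $L^Rs$ edges shares at least $s$ edges with one of them. As $pN_0\leq n^{-\e/2}T$, the probability that $G(n,p)$ shares $s$ edges with one of them is at most $n^{RLT}(3pN_0/s)^s=o(1)$.
\end{proof}

\section{Theta graphs with many paths}\label{sec:t}

In this section, constants depend only on $k$.

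\begin{proof}[Proof of Theorem \ref{thm:t}]
Consider a properly coloured $n$-vertex graph with at least $Ct^{1-1/k}n^{1+1/k}$ edges, where $C$ is large. By Lemmas \ref{lem:reg} and \ref{lem:tame}, it has a non-empty tame subgraph $G$ with $e(G)\lambda^{2k-2}\leq Kh(G)$ and $\rho\geq16k^2Kt$. By Lemma \ref{lem:walks}(b) and (d), a uniformly random closed $2k$-walk in $G$ fails to be a rainbow cycle with probability at most $\binom{2k}2\cdot4K/\rho\leq1/(2t)$. Sample $W_1,\dots,W_{2t}$ as in the experiment before Lemma \ref{lem:spread}. For some outcome, fewer than $t$ pairs of these walks fail to form a rainbow cycle. Discard one walk from each such pair. Any $t$ of the remaining walks form a rainbow $\theta_{k,t}$.

Now let $k$ be odd and $s=\lfloor t/2\rfloor$. In the graph $\Gamma^{(s)}$ of Section \ref{sec:construction}, split each label into $s$ colours so that the colouring becomes proper. Fix $u\in U_x$ and $u'\in V_y$. The labels along any path of length $k$ from $u$ to $u'$ satisfy $a_1-a_2+\dots+a_k=y-x$. Equating two such expressions gives two equal sums of $k$ elements of $B$. So the net coefficient of each label is the same for all these paths. The coefficients add up to $1$, so some label occurs on every path. That label has only $s<t$ colours, and hence there is no rainbow $\theta_{k,t}$.
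\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\noindent\textbf{The remaining densities.} Theorem \ref{thm:cycles} does not cover all $p$. It leaves two windows, each of multiplicative width $n^{o(1)}$, near $n^{-\frac{2k-2}{2k-1}}$ and $n^{-\frac{k-1}{2k-1}}$. In these windows, and in the whole middle range when $t\geq3$, we know the answer only up to the factor $(\log n)^2$ in Theorem \ref{thm:random}.

\begin{question}
Let $p=\alpha n^{\beta-1}$ with $\alpha\geq2$. Is $\ex^*(G(n,p),\theta_{k,t})$ whp of order
\[
p^{1/k}n^{1+1/k}+n^{1+\beta}(\log\alpha)^{\frac1{kt-1}}\,?
\]
\end{question}

\noindent\textbf{Long cycles.} Our constants grow quickly with $k$. In particular, we do not improve the bound $O(n\log n\log\log n)$ of Alon, Buci\'c, Sauermann, Zakharov and Zamir \cite{ABSZZ} on the number of edges in a properly coloured graph with no rainbow cycle of any length.

\end{document}
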